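\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lk}{\ell k}
\newcommand{\T}{{\operatorname{T}}}

\title{A short calculation of the homology surgery invariant of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
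Cimasoni, Conway and Simian associate to a pair of $\mu$-component links a homology surgery invariant in the Witt group of $\Q(t_1,\dots,t_\mu)$, and express it in terms of generalised Seifert matrices when $\mu\le 2$. We give a short proof of their theorem. It uses one formula for intersection numbers and the fact that a balanced plumbed $3$-manifold is a double. The proof applies to any number of components and to any C-complex, and shows that the invariant never depends on the auxiliary homomorphism in its definition.
\end{abstract}

\maketitle

\section{Introduction}

Concordant knots have Witt equivalent Seifert matrices~\cite{Lev}. A related obstruction to concordance comes from the twisted intersection form of a $4$-manifold bounded by the $0$-surgery, and this form can be computed from a Seifert matrix~\cite{Lit,Ko}. Cimasoni, Conway and Simian~\cite{CCS} extended the four-dimensional obstruction to links. Their main result computes it for links with two components. The aim of this article is to give a simpler proof, which also removes the restriction on the number of components.

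\subsection{The invariant and its calculation}

Let $Q:=\Q(t_1,\dots,t_\mu)$, with the involution $\overline{t_i}=t_i^{-1}$, and let $L^4(Q)$ be the Witt group of hermitian forms over $Q$. Given $\mu$-component links $L$ and $L'$, form the closed manifold $M_{L,L'}:=X_L\cup -X_{L'}$ by gluing their exteriors, matching meridians with meridians and Seifert longitudes with Seifert longitudes. A homomorphism $\varphi\colon H_1(M_{L,L'})\to\Z^\mu$ is \emph{meridional} if it sends the $i$-th meridian to the $i$-th basis vector. When $(M_{L,L'},\varphi)$ bounds a $4$-manifold $W$ over $\Z^\mu$, the \emph{homology surgery invariant} is
\[
\lambda(L,L',\varphi):=[\lambda_W^Q]-[\lambda_W^\Q]\in L^4(Q),
\]
the difference between the twisted and the rational intersection forms of $W$.

A C-complex $F$ for $L$ gives generalised Seifert matrices $A^\eps$, indexed by $\eps\in\{\pm1\}^\mu$, and the usual hermitian matrix
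\[
\cH_F:=\sum_\eps\prod_{i=1}^\mu(1-t_i^{\eps_i})\,A^\eps .
\]
For $\mu\le2$, a rescaled matrix $H_F$ is used in~\cite{CCS}. These notions are recalled in Section~\ref{sub:Ccomplex}. The following statement contains~\cite[Theorem 1.1]{CCS}.

\begin{theorem}\label{thm:main}
Let $L$ and $L'$ be $\mu$-component links.
\begin{enumerate}
\item (Existence) The class $\lambda(L,L',\varphi)$ is defined for some meridional $\varphi$ if and only if $L$ and $L'$ have equal linking numbers and equal total Milnor invariants. If $\mu\le 2$, it is defined for every meridional $\varphi$.
\item (Concordance invariance) If $L$ and $L'$ are concordant, then $\lambda(L,L',\varphi)=0$ for some meridional $\varphi$.
\item (Independence of $\varphi$) For every $\mu$, all the $\varphi$ for which the invariant is defined give the same class, denoted $\lambda(L,L')$.
\item (Calculation for all $\mu$) If $\lambda(L,L')$ is defined and $F,F'$ are any C-complexes for $L,L'$, then
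\[
\lambda(L,L')=[\cH_F\oplus-\cH_{F'}].
\]
Consequently, $[\cH_F]\in L^4(Q)$ is a concordance invariant.
\item (The matrices $H_F$) If $\mu=1$, or if $\mu=2$ and the C-complexes are nice in the sense of~\cite{CCS}, then $[H_F]=[\cH_F]$. Hence $\lambda(L,L')=[H_F\oplus-H_{F'}]$, and $[H_F]$ is a concordance invariant.
\end{enumerate}
\end{theorem}

The equivalence in the first item is a theorem of Davis, Nagel, Orson and Powell~\cite{DNOP}. We quote it, as does~\cite{CCS}, and use it nowhere else. The second item is Proposition~\ref{prop:concordance}. The remaining assertions are proved in Section~\ref{sub:proof}. We make no assumption on Alexander polynomials, so the matrices may be singular.

\subsection{Multivariable signatures}

It is asked in~\cite[Section 1.6]{CCS} whether, for $\mu>2$, the vanishing of the homology surgery invariant forces the multivariable signatures of~\cite{CF} to agree generically. The fourth item answers this question.

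\begin{corollary}\label{cor:signature}
If $\lambda(L,L')=0$, then $\sigma_L(\omega)=\sigma_{L'}(\omega)$ for all $\omega\in(S^1\setminus\{1\})^\mu$ outside the zero set of some nonzero Laurent polynomial.
\end{corollary}

\subsection{Comparison with earlier work}

The calculation in~\cite[Sections 5 and 8]{CCS} attaches round handles to the exterior of a pushed-in C-complex, so as to obtain a $4$-manifold with fundamental group $\Z^\mu$. It then constructs four families of immersed spheres, evaluates ten types of intersection numbers, recognises a basis by means of the Alexander polynomial, and glues two such manifolds using Wall's theorem. This also determines an intersection form over $\Z[\Z^\mu]$, which is used there to study Blanchfield forms. Theorem~\ref{thm:main} does not require this integral information, and we do not recover it.

Our proof has two steps. First, we attach a $4$-ball to $M_{L,L'}\times[0,1]$ along the exterior of each C-complex. Both intersection forms of the resulting cobordism are read off from a single linking number formula (Lemma~\ref{lem:linking}). Second, the other end of the cobordism is a plumbed manifold. We observe that it is a double, and that making its coefficient system symmetric only costs a collection of $3$-tori, which cancel (Proposition~\ref{prop:plumbed} and Lemma~\ref{lem:tori}).

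Both steps have predecessors. Conway, Friedl and Toffoli~\cite{CFT} proved that $\cH_F$ represents the twisted intersection form of the exterior of a pushed-in C-complex. Our cobordism is a repackaging of two such exteriors, and the use of a $4$-ball and of the cycles in Lemma~\ref{lem:relation} follows their work. These cycles are also the relations in the presentation of the Alexander module in~\cite{Coo,CF}. For signatures in place of Witt classes, the vanishing of the contribution of balanced plumbings is due to Conway, Nagel and Toffoli~\cite[Proposition 4.10]{CNT}; see also~\cite[Lemma 2.14]{CMP} for fillings over $\Z^\mu$. Coefficient systems are modified along tori in~\cite{DNOP} and~\cite{CCS}. We give direct proofs of what we need, and use none of these results. Finally, a three-dimensional approach to the invariance of generalised Seifert matrices under smooth concordance is developed in~\cite{Sim}.

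\subsection*{Organisation}
Sections~\ref{sec:defect} and~\ref{sec:links} contain the standard arguments showing that the invariant is well defined and obstructs concordance. Section~\ref{sec:calculation} builds the cobordism and proves Theorem~\ref{thm:main}, assuming the calculation of its intersection forms. That calculation is carried out in Section~\ref{sec:forms}.

\subsection*{Conventions}
Manifolds are topological, compact and oriented, but may be disconnected. Links are ordered and oriented, and concordances are locally flat. A \emph{manifold over $\Z^\mu$} is a manifold $X$ with a class in $H^1(X;\Z^\mu)=[X,\bbT^\mu]$. We write $e_1,\dots,e_\mu$ for the basis of $\Z^\mu$. A loop with value $e_i$ lifts, in the associated cover, to a path from a point $p$ to $t_ip$. Hermitian forms are linear in the first variable. The Witt class of a singular form is that of its quotient by the radical, and rational forms give classes in $L^4(Q)$ by extension of scalars.

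\section{The defect of a $4$-manifold over $\Z^\mu$}\label{sec:defect}

This section recalls why the invariant does not depend on the filling, following~\cite[Section 2]{Cha}, \cite[Proposition 2.10]{CNT} and~\cite[Section 2]{CCS}.

\medbreak

The \emph{defect} of a $4$-manifold $W$ over $\Z^\mu$ is
\[
d(W):=[\lambda_W^Q]-[\lambda_W^\Q]\in L^4(Q).
\]
Two facts will be used repeatedly. First, with either choice of coefficients, the intersection form vanishes if $H_2(\partial W)\to H_2(W)$ is onto. Second, a product $X\times S^1$ is $Q$-acyclic if the circle has nonzero value in $\Z^\mu$. Indeed, its chain complex is the mapping cone of multiplication by $z-1$ on $C_*(X;Q)$, for some monomial $z\ne1$.

\begin{lemma}\label{lem:defect}
Let $W$ be a $4$-manifold over $\Z^\mu$.
\begin{enumerate}
\item If $W$ is the union of $W_1$ and $W_2$ along a closed $3$-manifold $Y$, then $d(W)=d(W_1)+d(W_2)$.
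\item If $W$ is closed, then $d(W)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item is Novikov additivity. With either choice of coefficients, let $I\subset H_2(W)$ be the image of $H_2(Y)$. By duality in $Y$, the subspace $I^\perp$ is the kernel of the Mayer--Vietoris map $H_2(W)\to H_1(Y)$. It is therefore the image of $H_2(W_1)\oplus H_2(W_2)$, and it contains $I$. Restricting a form to the orthogonal of an isotropic subspace preserves its Witt class, and the form on $I^\perp$ pulls back to $\lambda_{W_1}\oplus\lambda_{W_2}$. The first item follows.

If $W$ bounds a $5$-manifold over $\Z^\mu$, then both forms have a lagrangian. So $d$ defines a homomorphism on the bordism group $\Omega_4(\bbT^\mu)$. Since $\Omega_1=\Omega_2=\Omega_3=0$, the Atiyah--Hirzebruch spectral sequence shows that this group is generated by manifolds with trivial coefficient system and by the coordinate $4$-tori. For the former, the two forms agree. The latter are $Q$-acyclic and have hyperbolic rational form.
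\end{proof}

Applying the lemma to the union of two fillings shows that the defect of a filling depends only on its boundary, as a manifold over $\Z^\mu$. In particular, $\lambda(L,L',\varphi)$ is well defined and may be computed from any filling, connected or not.

\section{Existence and concordance invariance}\label{sec:links}

This section deals with the first two items of Theorem~\ref{thm:main}.

\medbreak

Write $L=K_1\cup\dots\cup K_\mu$. The abelianisation $H_1(X_L)\cong\Z^\mu$ sends the $i$-th longitude to $\sum_{j\neq i}\lk(K_i,K_j)e_j$. By Mayer--Vietoris, a meridional homomorphism therefore exists if and only if $L$ and $L'$ have equal linking numbers. For such links, \cite[Theorem 1.1]{DNOP} states that the total Milnor invariants agree if and only if $(M_{L,L'},\varphi)$ bounds over $\Z^\mu$ for some meridional $\varphi$. This gives the equivalence in the first item.

\begin{proposition}\label{prop:concordance}
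If $L$ and $L'$ are concordant, then $\lambda(L,L',\varphi)=0$ for some meridional $\varphi$.
\end{proposition}

\begin{proof}
We argue as in~\cite{CCS}. The exterior $X_C$ of a concordance has boundary $M_{L,L'}$ and satisfies $H_*(X_C,X_L;\Z)=0$. The isomorphism $H_1(X_C)\cong H_1(X_L)\cong\Z^\mu$ restricts to a meridional $\varphi$. Up to homotopy, the chain complex of $(X_C,X_L)$ over $\Z[\Z^\mu]$ is finite and free, and it becomes acyclic on setting every $t_i$ equal to $1$. The rank of a matrix over $Q$ is at least the rank of this specialisation, so $H_*(X_C,X_L;Q)=0$. Thus $H_2(X_L)\to H_2(X_C)$ is onto with both choices of coefficients, and both forms vanish.
\end{proof}

\section{Calculation of the invariant}\label{sec:calculation}

The goal of this section is to prove the rest of Theorem~\ref{thm:main}. Section~\ref{sub:Ccomplex} fixes a model for C-complexes. Sections~\ref{sub:tori} and~\ref{sub:plumbed} show that $3$-tori and plumbed manifolds do not contribute to the defect. Section~\ref{sub:W} builds a cobordism from $M_{L,L'}$ to a plumbed manifold, and Section~\ref{sub:proof} concludes.

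\subsection{C-complexes and their matrices}\label{sub:Ccomplex}

A \emph{C-complex} for $L$ is a union $F=F_1\cup\dots\cup F_\mu$ of connected Seifert surfaces for the $K_i$ that intersect only in disjoint clasps. Every link has one~\cite{Cim}. A clasp between $F_i$ and $F_j$ has a neighbourhood, which we call its \emph{cube}, identified with $[-2,2]^3$ and meeting $F$ in the two fingertips
\[
[-2,1]\times[-1,1]\times\{0\}\subset F_i
\qquad\text{and}\qquad
[-1,2]\times\{0\}\times[-1,1]\subset F_j .
\]
The \emph{core} of the cube is $[-2,2]\times\{(0,0)\}$. Cutting off all the fingertips leaves disjoint surfaces $F_i^\circ\cong F_i$. Thicken these to disjoint submanifolds $N_i\cong F_i\times[-1,1]$, to which the cubes are attached as $1$-handles along their faces $\{\pm2\}\times[-2,2]^2$. The result is a regular neighbourhood $N_F$ of $F$. We denote its closed complement in $S^3$ by $E_F$, and we take the tubular neighbourhood of $L$ inside the interior of $N_F$. Since $F$ has the homotopy type of a graph, $E_F$ is connected by Alexander duality.

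The group $H_1(F)$ has a basis of loops $\gamma_k$ that run along cores inside the cubes, and in the interiors of the $F_i$ elsewhere. Given such a loop $\gamma$ and $\eps\in\{\pm1\}^\mu$, the \emph{push-off} $\gamma^\eps\subset N_F\setminus F$ is obtained by moving $\gamma$ a small distance $\delta$ to the $\eps_i$-side of each $F_i$. In a cube, $\gamma^\eps$ follows the one segment $[-2,2]\times\{(\pm\delta,\pm\delta)\}$ that lies on the $\eps_i$-side of $F_i$ and on the $\eps_j$-side of $F_j$. Just outside the cube, the sideways displacement is undone parallel to the surface. The \emph{generalised Seifert matrices} are given by $A^\eps_{kl}:=\lk(\gamma_k^\eps,\gamma_l)$, and they satisfy $A^{-\eps}=(A^\eps)^\T$~\cite{CF}. Set
\[
w_\eps:=\prod_{i=1}^\mu\eps_i\,t_i^{(1+\eps_i)/2}
\qquad\text{and}\qquad
s:=\sum_\eps w_\eps=\prod_{i=1}^\mu(t_i-1).
\]
Since $\overline{s}\,w_\eps=\prod_i(1-t_i^{\eps_i})$, we have
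\begin{equation}\label{eq:H}
\cH_F=\overline{s}\,\sum_\eps w_\eps A^\eps .
\end{equation}

\begin{remark}\label{rem:HF}
For $\mu\le2$, the matrix of~\cite[Section 5.3]{CCS} is $H_F=D'\big(\sum_\eps w_\eps A^\eps\big)D$. It is written in a special basis of $H_1(F)$, and a C-complex is called nice if it has such a basis. The matrices $D$ and $D'$ are diagonal, with corresponding entries as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cc|cccc}
 &\multicolumn{2}{c|}{\mu=1}&\multicolumn{4}{c}{\mu=2}\\ \hline
D&\frac1s&\frac1{t_1}&\frac1s&\frac1{t_1(t_2-1)}&\frac1{t_2(t_1-1)}&\frac1{t_1t_2}\\
D'&1&1-t_1&1&1-t_1&1-t_2&s
\end{array}
\]
In each column, $D'=\overline{s}\,\overline{D}$. By~\eqref{eq:H}, it follows that $H_F=\overline{D}^{\,\T}\cH_FD$, so $[H_F]=[\cH_F]$.
\end{remark}

\subsection{Three-tori}\label{sub:tori}

For closed $3$-manifolds over $\Z^\mu$, write $Y\sim Y'$ if $Y\sqcup-Y'$ has a filling with zero defect. By Lemma~\ref{lem:defect} this is an equivalence relation, and the classes form an abelian group $\cG$ under disjoint union. The image of the fundamental class gives a homomorphism
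\[
h\colon\cG\to H_3(\bbT^\mu)=\textstyle\bigwedge^3\Z^\mu .
\]
Let $T(a,b,c)$ be the $3$-torus whose three circle factors have values $a,b,c\in\Z^\mu$, and let $\cT\subset\cG$ be the subgroup generated by all such tori.

\begin{lemma}\label{lem:twist}
Let $(Y,\varphi)$ be a closed $3$-manifold over $\Z^\mu$. Let $T\subset Y$ be an embedded oriented torus with $\varphi|_T\neq0$, and let $\tau\in H^1(Y;\Z)$ be its Poincar\'e dual. Then, for every $v\in\Z^\mu$,
\[
(Y,\varphi+\tau\otimes v)\sim(Y,\varphi)\sqcup(T\times S^1),
\]
where $T\times S^1$ carries the class given by $\varphi$ on $T$ and by $v$ on $S^1$.
\end{lemma}

\begin{proof}
Let $U$ be the exterior of $T\times\{\frac12\}$ in $Y\times[0,1]$. Equip it with the pullback of $\varphi$ plus $v$ times the dual of the hypersurface $U\cap(T\times[\frac12,1])$. This is a cobordism between the two sides. Its rational form vanishes because $U\subset Y\times[0,1]$.

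Let $Y^\circ$ be the exterior of $T$ in $Y$. Then $U$ is the union of $Y^\circ\times[0,1]$ and of the product of $T$ with a punctured square. This product is $Q$-acyclic because $\varphi|_T\ne0$, and so is the intersection of the two pieces. Hence $H_2(U;Q)$ is carried by $Y^\circ\times\{0\}\subset\partial U$, and the twisted form vanishes too.
\end{proof}

\begin{lemma}\label{lem:tori}
The homomorphism $h$ is injective on $\cT$.
\end{lemma}

\begin{proof}
The class of $T(a,b,c)$ is invariant under cyclic permutations of $a,b,c$. It vanishes if $a=0$, since the torus then bounds $D^2\times S^1\times S^1$, on which both forms are zero. It vanishes if $a=b$, since a shear identifies $T(a,a,c)$ with $T(0,a,c)$. It is additive in $c$, trivially if $a=0$ and by Lemma~\ref{lem:twist} otherwise. Therefore $a\wedge b\wedge c\mapsto[T(a,b,c)]$ defines a surjective homomorphism $\bigwedge^3\Z^\mu\to\cT$. Its composition with $h$ is the identity.
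\end{proof}

\subsection{Plumbed manifolds}\label{sub:plumbed}

\begin{definition}\label{def:plumbed}
A closed $3$-manifold $(Y,\varphi)$ over $\Z^\mu$ is \emph{plumbed} if a family of disjoint tori cuts it into pieces $Y_1,\dots,Y_\mu$ with the following properties.
\begin{itemize}
\item Each $Y_i$ is an oriented circle bundle over a connected surface $G_i$, and its fibre $f_i$ satisfies $\varphi(f_i)=e_i$.
\item Each torus lies between two distinct pieces $Y_i$ and $Y_j$, and $f_i,f_j$ form a basis of its first homology.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:plumbed}
A plumbed manifold $(Y,\varphi)$ is $Q$-acyclic, and its class in $\cG$ lies in $\cT$.
\end{proposition}

\begin{proof}
The $i$-th coordinate of $\varphi$ equals $1$ on $f_i$. So there is a trivialisation $Y_i=G_i\times S^1$ in which this coordinate vanishes on $H_1(G_i)$. The pieces and the tori are $Q$-acyclic, hence so is $Y$.

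We next show that $Y$ is a double. In a torus between $Y_i$ and $Y_j$, the boundary circle of $G_i$ is a primitive class on which the $i$-th coordinate of $\varphi$ vanishes, so it equals $\pm f_j$. Call the torus positive or negative accordingly. The sign seen from $Y_j$ is the same, because the two pieces induce opposite orientations on the torus. Since $\varphi$ vanishes on the total boundary of $G_i$, there are as many positive as negative tori between $Y_i$ and $Y_j$. These numbers and the genera $g_i$ of the $G_i$ determine $Y$ and its oriented fibres up to homeomorphism, because a gluing map of tori is determined up to isotopy by its action on homology.

Let $G_i^+$ be a planar surface with one boundary circle for each positive torus adjacent to $Y_i$, and with $g_i+1$ further boundary circles. Let $Y^+$ be the result of gluing the products $G_i^+\times S^1$ as prescribed by the positive tori. In the double of $Y^+$, the base surfaces have genus $g_i$, and the mirror image of each positive torus is negative. Hence $Y\cong\partial(Y^+\times[0,1])$.

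The fibre and the glued boundary circles of $G_i^+$ are part of a basis of $H_1(G_i^+\times S^1)$. We may therefore send $f_i$ to $e_i$, and each circle glued to the $j$-th piece to $e_j$. These choices agree on the tori, so they come from a class $\varphi_0\in H^1(Y^+;\Z^\mu)$. Pull it back to $Y^+\times[0,1]$. Both forms of this product vanish, so $(Y,\varphi_0)$ is zero in $\cG$.

It remains to compare $\varphi$ with $\varphi_0$. Each coordinate $\eta\in H^1(Y;\Z)$ of $\varphi-\varphi_0$ vanishes on all the fibres. Its restriction to $Y_i$ is thus pulled back from a class on $G_i$ that vanishes on every boundary circle. Such a class is dual to a union of simple closed curves $c\subset G_i$. After subtracting the duals of the tori $c\times S^1$ from $\eta$, we obtain a class that vanishes on every piece. By Mayer--Vietoris, it is a combination of the duals of the cutting tori. Therefore
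\[
\varphi=\varphi_0+\sum_k\tau_k\otimes v_k,
\]
where $v_k\in\Z^\mu$ and each $\tau_k$ is dual to a torus made of fibres. Every partial sum still sends $f_i$ to $e_i$, so it is nonzero on each of these tori. Repeated use of Lemma~\ref{lem:twist} now shows that $[Y,\varphi]\in\cT$.
\end{proof}

\subsection{The cobordism $W$}\label{sub:W}

\begin{construction}\label{cons:W}
Let $F$ and $F'$ be C-complexes for $L$ and $L'$, and let $\varphi$ be a meridional homomorphism for $M:=M_{L,L'}$. Set
\[
B:=B^4\sqcup-B^4,\qquad N:=N_F\sqcup-N_{F'},\qquad E:=E_F\sqcup-E_{F'},\qquad\Sigma:=\partial N,
\]
so that $\partial B=E\cup_\Sigma N$. The manifold $E$ is also contained in $M$, and we write $M=E\cup_\Sigma Z$. Define
\[
W:=(M\times[0,1])\cup_{E\times\{1\}}B .
\]
With the orientation inherited from $B$, its boundary is $M\sqcup-Y$, where $Y:=Z\cup_\Sigma-N$. A loop that misses $F$ has linking number zero with every $K_i$, and likewise for $F'$. So $\varphi$ vanishes on $E$ and extends over $W$.
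\end{construction}

\begin{theorem}\label{thm:W}
The cobordism $W$ has the following properties.
\begin{enumerate}
\item The manifold $Y$ is plumbed.
\item The form $\lambda_W^\Q$ is zero.
\item The form $\lambda_W^Q$ is represented by $\cH_F\oplus-\cH_{F'}$.
\end{enumerate}
\end{theorem}

We prove the first item now and the other two in Section~\ref{sec:forms}.

\begin{proof}[Proof of Theorem~\ref{thm:W} (1)]
View $L$ in the first half of the double $N_F\cup-N_F$, and let $P$ be its exterior there. Define $P'$ in the same way, so that $Y=P\cup-P'$.

The doubles of the attaching faces of the cubes are spheres, each meeting $L$ in two points. Cut along these spheres and cap off with balls containing unknotted arcs. This leaves two kinds of pieces.
\begin{itemize}
\item Each $N_i$ gives its double $\partial(F_i\times D^2)$, containing a knot isotopic to $\partial F_i\times\{0\}$. The exterior is $F_i\times S^1$, and the circle factor is a meridian.
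\item Each cube gives a Hopf link in $S^3$. The exterior is $S^1\times S^1\times[0,1]$, and the two meridians form a basis of its first homology. The middle torus cuts it into two circle bundles over annuli, each fibred by the meridians of the adjacent component.
\end{itemize}
As for any connected sum, $P$ is recovered by gluing these exteriors along meridional annuli in their boundaries. Hence the middle tori cut $P$ into $\mu$ circle bundles over connected surfaces, the $i$-th of which is fibred by meridians of $K_i$. The same holds for $P'$. The gluing of $P$ to $P'$ matches meridians, and $\varphi$ sends the $i$-th meridian to $e_i$. So $Y$ satisfies Definition~\ref{def:plumbed}.
\end{proof}

\subsection{Proof of the main results}\label{sub:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi$ be meridional, and suppose that $h[M,\varphi]=0$. This holds whenever $(M,\varphi)$ bounds, and it is automatic for $\mu\le2$ because $\bigwedge^3\Z^\mu=0$. Since $Y$ is cobordant to $M$ over $\Z^\mu$, we have $h[Y]=0$. Theorem~\ref{thm:W} (1) and Proposition~\ref{prop:plumbed} give $[Y]\in\cT$, so $[Y]=0$ by Lemma~\ref{lem:tori}. In other words, $Y$ has a filling $V$ with $d(V)=0$.

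The union $W\cup_YV$ is then a filling of $(M,\varphi)$, which completes the proof of the first item. By Lemma~\ref{lem:defect} and Theorem~\ref{thm:W},
\[
\lambda(L,L',\varphi)=d(W)+d(V)=[\cH_F\oplus-\cH_{F'}].
\]
The right-hand side does not involve $\varphi$, which proves the third item. Together with Proposition~\ref{prop:concordance}, the formula proves the fourth item. The fifth follows from Remark~\ref{rem:HF}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:signature}]
By Theorem~\ref{thm:main}, some invertible matrix $R$ over $Q$ gives a congruence between $\cH_F\oplus-\cH_{F'}$ and the sum of a zero matrix and a standard hyperbolic matrix. Evaluate this congruence at any $\omega$ where $R$ is defined and invertible. It shows that $\cH_F(\omega)$ and $\cH_{F'}(\omega)$ have the same signature. These signatures are $\sigma_L(\omega)$ and $\sigma_{L'}(\omega)$ by definition.
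\end{proof}

\section{The intersection forms of $W$}\label{sec:forms}

This section proves the last two items of Theorem~\ref{thm:W}. We first give a formula that is valid for both forms, and then evaluate it in each case.

\subsection{A linking number formula}

Coefficients are in $\Q$ or in $Q$. In the second case, fix a lift of each of the two balls to the cover of $W$. This trivialises the coefficients over $B$, and so over $E$, $N$ and $\Sigma$. Since $H_1(B)=H_2(B)=0$, excision gives isomorphisms
\[
H_2(W)\cong H_2(W,B)\cong H_2(M,E)\cong H_2(Z,\Sigma),
\]
which we treat as identifications. Composing the boundary map $H_2(Z,\Sigma)\to H_1(\Sigma)$ with the two inclusions gives maps
\[
\partial_E\colon H_2(W)\to H_1(E)\qquad\text{and}\qquad\partial_N\colon H_2(W)\to H_1(N).
\]
Linking numbers in $\partial B=S^3\sqcup-S^3$ extend to a sesquilinear pairing $\lk$ between $H_1(E)$ and $H_1(N)$. Classes in different spheres pair to zero.

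\begin{lemma}\label{lem:linking}
For all $x,y\in H_2(W)$, we have $\lambda_W(x,y)=\lk(\partial_Ex,\partial_Ny)$.
\end{lemma}

\begin{proof}
Represent $x$ by a chain in $M$ whose boundary $a$ lies in the interior of $E$. Represent $y$ by a chain in $Z$ whose boundary $b$ lies in $\Sigma$. Choose $2$-chains $D_a$ and $D_b$ in $B$ with boundaries $a$ and $b$.

To obtain a cycle in $W$ representing $x$, place the first chain in $M\times\{0\}$ and close it up with $a\times[0,1]$ and $-D_a$. To obtain one representing $y$, place the second chain in $Z\times\{1\}$ and close it up with $-D_b$. These two cycles meet only in the interior of $B$, where their intersection number is $D_a\cdot D_b=\lk(a,b)$.
\end{proof}

\subsection{The rational form}

\begin{proof}[Proof of Theorem~\ref{thm:W} (2)]
By Lemma~\ref{lem:linking}, it suffices to show that $\partial_N=0$ with rational coefficients. Cut a relative cycle of $(Z,\Sigma)$ along $\partial X_L$. The part lying in $X_L$ is a homology in $N_F$ from the part of its boundary in $\partial N_F$ to a cycle in $\partial X_L$. The latter is homologous in $N_F$ to a combination of the $K_i$, and $K_i$ bounds $F_i\subset N_F$. The same argument applies to $F'$.
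\end{proof}

\subsection{The twisted form}

Coefficients are now in $Q$. The chosen lift of $E_F$ extends to a lift of $S^3\setminus F$ to the cover of $S^3\setminus L$. A path that crosses $F_i$ once, positively, and misses the other surfaces can be closed up in the connected set $S^3\setminus F$ to a loop with value $e_i$. It therefore lifts to a path from the chosen sheet to its translate by $t_i$.

Since $N_F\setminus F$ deformation retracts onto $\partial N_F$, each loop $\gamma$ as in Section~\ref{sub:Ccomplex} defines a class
\[
u(\gamma):=\sum_\eps w_\eps\,\gamma^\eps\in H_1(\Sigma;Q).
\]
The same applies to loops in $F'$.

\begin{lemma}\label{lem:relation}
The image of $u(\gamma)$ in $H_1(Z;Q)$ is zero.
\end{lemma}

\begin{proof}
It suffices to show that $u(\gamma)$ bounds in $N_F\setminus L$, which deformation retracts onto $N_F\cap X_L\subset Z$. Cut $\gamma$ at the centres of the cubes, and cut its push-offs at the central squares $\{0\}\times[-\delta,\delta]^2$. Each resulting piece $a$ of $\gamma$ lies in a single surface $F_i$. (If $\gamma$ meets no cube, then $a=\gamma$.)

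Group the sign vectors into pairs $\eps^-,\eps^+$ that differ only in the $i$-th entry, which is $-1$ and $+1$ respectively. The push-offs $a^{\eps^-}$ and $a^{\eps^+}$ are the long sides of a thin band in $N_F\setminus L$. This band crosses $F_i$ once, misses the other surfaces, and has its short sides in the central squares. Inside a cube, it is $[-2,0]\times\{\pm\delta\}\times[-\delta,\delta]$ or $[0,2]\times[-\delta,\delta]\times\{\pm\delta\}$. A lift of the band has boundary $t_i\,a^{\eps^+}-a^{\eps^-}$, up to chains in the squares. Moreover,
\[
w_{\eps^+}a^{\eps^+}+w_{\eps^-}a^{\eps^-}=-w_{\eps^-}\big(t_i\,a^{\eps^+}-a^{\eps^-}\big).
\]
Summing over all pairs and all pieces shows that $u(\gamma)$ is homologous in $N_F\setminus L$ to a cycle supported in the central squares. These are disjoint discs that miss $L$, so this cycle bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W} (3)]
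Excision identifies $H_2(Z,\Sigma)$ with $H_2(Y,N)$, and $\partial_N$ with the connecting map of the pair $(Y,N)$. By Theorem~\ref{thm:W} (1) and Proposition~\ref{prop:plumbed}, the manifold $Y$ is $Q$-acyclic. So we have an isomorphism
\[
\partial_N\colon H_2(W;Q)\xrightarrow{\ \cong\ }H_1(N;Q)=\big(H_1(F)\oplus H_1(F')\big)\otimes Q .
\]
Let $\gamma_k$ run through bases of loops for $H_1(F)$ and $H_1(F')$. By Lemma~\ref{lem:relation}, there is a class $x_k\in H_2(Z,\Sigma)$ with boundary $u(\gamma_k)$. Every push-off of $\gamma_k$ is homologous to $\gamma_k$ in $N$, so $\partial_Nx_k=s\,\gamma_k$. Hence the $x_k$ form a basis of $H_2(W;Q)$, and Lemma~\ref{lem:linking} gives
\[
\lambda_W^Q(x_k,x_l)=\lk\big(u(\gamma_k),s\,\gamma_l\big)=\overline{s}\,\sum_\eps w_\eps\,\lk(\gamma_k^\eps,\gamma_l).
\]
These linking numbers are computed in $S^3\sqcup-S^3$. By~\eqref{eq:H}, the resulting matrix is $\cH_F\oplus-\cH_{F'}$.
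\end{proof}

\begin{thebibliography}{DNOP20}

\bibitem[CCS26]{CCS}
D.~Cimasoni, A.~Conway and G.~Simian.
\newblock Algebraic concordance of links.
\newblock arXiv:2607.25972, 2026.

\bibitem[CF08]{CF}
D.~Cimasoni and V.~Florens.
\newblock Generalized Seifert surfaces and signatures of colored links.
\newblock {\em Trans. Amer. Math. Soc.}, 360(3):1223--1264, 2008.

\bibitem[CFT18]{CFT}
A.~Conway, S.~Friedl and E.~Toffoli.
\newblock The Blanchfield pairing of colored links.
\newblock {\em Indiana Univ. Math. J.}, 67(6):2151--2180, 2018.

\bibitem[Cha10]{Cha}
J.~C. Cha.
\newblock Link concordance, homology cobordism, and Hirzebruch-type defects from iterated $p$-covers.
\newblock {\em J. Eur. Math. Soc.}, 12(3):555--610, 2010.

\bibitem[Cim04]{Cim}
D.~Cimasoni.
\newblock A geometric construction of the Conway potential function.
\newblock {\em Comment. Math. Helv.}, 79(1):124--146, 2004.

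\bibitem[CMP25]{CMP}
D.~Cimasoni, M.~Markiewicz and W.~Politarczyk.
\newblock Torres-type formulas for link signatures.
\newblock {\em Michigan Math. J.}, 2025. arXiv:2304.02347.

\bibitem[CNT20]{CNT}
A.~Conway, M.~Nagel and E.~Toffoli.
\newblock Multivariable signatures, genus bounds, and 0.5-solvable cobordisms.
\newblock {\em Michigan Math. J.}, 69(2):381--427, 2020.

\bibitem[Coo82]{Coo}
D.~Cooper.
\newblock The universal abelian cover of a link.
\newblock In {\em Low-dimensional topology (Bangor, 1979)}, London Math. Soc. Lecture Note Ser. 48, pages 51--66, 1982.

\bibitem[DNOP20]{DNOP}
C.~W. Davis, M.~Nagel, P.~Orson and M.~Powell.
\newblock Surface systems and triple linking numbers.
\newblock {\em Indiana Univ. Math. J.}, 69(7):2505--2547, 2020.

\bibitem[Ko89]{Ko}
K.~H. Ko.
\newblock A Seifert-matrix interpretation of Cappell and Shaneson's approach to link cobordisms.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 106(3):531--545, 1989.

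\bibitem[Lev69]{Lev}
J.~Levine.
\newblock Knot cobordism groups in codimension two.
\newblock {\em Comment. Math. Helv.}, 44:229--244, 1969.

\bibitem[Lit84]{Lit}
R.~Litherland.
\newblock Cobordism of satellite knots.
\newblock In {\em Four-manifold theory}, Contemp. Math. 35, pages 327--362, 1984.

\bibitem[Sim26]{Sim}
G.~Simian.
\newblock Algebraic concordance groups for links.
\newblock arXiv:2607.25931, 2026.

\end{thebibliography}

\end{document}
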